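\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\makeatletter
\renewcommand\subparagraph{\@startsection{subparagraph}{5}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}%
  {\normalfont\bfseries}}
\makeatother

\title{Point Sets Without Compatible Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two finite point sets are compatible if they have isomorphic triangulations. The compatible triangulation conjecture says that two planar sets in general position are compatible whenever they have equally many points and equally many extreme points. We show that its analogue fails in every dimension $d\geq3$, even when both convex hulls are simplices. We give counterexamples with $n$ points for all $n\geq\binom{d+2}{2}$, so ten points suffice in $\R^3$. One of our two sets is also incompatible with a random set, with probability exponentially close to one. Finally, for $n$-point sets in $\R^3$ with combinatorially equivalent hulls, we show that the worst-case number of interior Steiner points needed to achieve compatibility is $\Theta(n)$.
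\end{abstract}

\maketitle

\section{Introduction}

\subparagraph{Background and motivation.}
A \emph{triangulation} of a finite set $X\subset\R^d$ is a geometric simplicial complex whose vertex set is $X$ and whose union is the convex hull $\conv X$. Sets $X$ and $Y$ are \emph{compatible} if some triangulation of $X$ and some triangulation of $Y$ are isomorphic as abstract complexes. No correspondence between the points is prescribed. An isomorphism yields a piecewise linear homeomorphism $\conv X\to\conv Y$ that takes $X$ to $Y$ and needs no further vertices. This is why compatible triangulations are used in cartography and morphing.

An isomorphism of triangulations restricts to an isomorphism of their boundaries. Compatible sets in general position must therefore have the same size and combinatorially equivalent convex hulls. Aichholzer, Aurenhammer, Hurtado, and Krasser~\cite{AAHK} conjectured that in the plane these two conditions are also sufficient. Their conjecture is Problem~38 of the Open Problems Project~\cite{TOPP}.

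The same question arises in every dimension. The conditions are sufficient for sets in convex position, since we may cone both boundaries from corresponding vertices. With interior points, the obvious invariants give no obstruction. For instance, inserting the points one at a time gives the two sets triangulations with the same number of simplices in each dimension. To our knowledge, the question has been open for every $d\geq2$. In this paper we answer it for all $d\geq 3$.

\subparagraph{Contributions.}
For every $d\geq3$ and $n\geq\binom{d+2}{2}$, we construct two incompatible $n$-point sets in general position whose convex hull is the same $d$-simplex (Theorem~\ref{thm:main}). The interior points of the first set lie on a moment curve. This set is incompatible with most sets: if the interior points of the second set are chosen uniformly at random, then the probability of compatibility is exponentially small in $n$ (Theorem~\ref{thm:random}).

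The obstruction is a form of handedness. We show that in every triangulation of the first set, the link of a certain ridge of the hull passes through all the interior points. The triangulation thus records an order on these points. Relative to this order, the simplices around an edge between consecutive points can twist in either of two directions. The moment curve permits only one of them, whereas the second set forces both.

Incompatibility can be repaired by adding \emph{Steiner points} inside the two hulls, and a linear number of them is always enough. We show that in $\R^3$ this is optimal up to a constant factor: there are $n$-point sets with identical hulls that need $\Omega(n)$ Steiner points (Theorem~\ref{thm:steiner}).

Our results do not decide the planar conjecture. The obstruction compares two vertices of a ridge of the hull, and for $d=2$ a ridge has only one vertex.

\subparagraph{Related work.}
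Saalfeld~\cite{Saalfeld} introduced the planar problem with a prescribed correspondence, in which case a solution need not exist. For a free correspondence, the conjecture is proved in~\cite{AAHK} for sets with at most three interior points. That paper also gives a linear upper bound on the number of Steiner points, and Danciger, Devadoss, and Sheehy~\cite{DDS} improved the constant. We know of no earlier positive lower bound for point sets meeting the two necessary conditions, in any dimension. For simple polygons, Aronov, Seidel, and Souvaine~\cite{ASS} showed that $\Theta(n^2)$ Steiner points are needed in the worst case; see~\cite{Afshani} for recent algorithmic results.

In $\R^3$, Below, Brehm, De Loera, and Richter-Gebert~\cite{BBDR} showed that the minimum size of a triangulation is not a combinatorial invariant of a convex polytope. So equivalent polytopes need not share all of their triangulations. We show that point sets with equivalent hulls need not share any.

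Two ingredients of our proofs have well-known precedents. Forcing simplices by placing points close to the hull is familiar from the planar double circle; see, e.g.,~\cite{AHN}. Lemma~\ref{lem:onehanded} rests on the fact that crossing chords of a moment curve always pass each other in the same way, which also underlies Edelman and Reiner's higher Stasheff--Tamari orders~\cite{ER}.

\subparagraph{Outline.}
Section~\ref{sec:moment} introduces the moment set and describes its triangulations. Section~\ref{sec:incompatible} constructs sets that are incompatible with it. Section~\ref{sec:steiner} bounds the number of Steiner points, using a lemma proved in Appendix~\ref{app:needles}. Section~\ref{sec:conclusion} lists open questions.

\section{The moment set}\label{sec:moment}

Throughout, $d\geq3$. A set in $\R^d$ is in \emph{general position} if any $d+1$ of its points are affinely independent. We identify a simplex with its vertex set.

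We use \emph{homogeneous coordinates}, that is, a basis $x_0,\dots,x_d$ of the affine functions on $\R^d$. We write $p=(c_0:\dots:c_d)$ if $(x_0(p),\dots,x_d(p))$ is a positive multiple of $(c_0,\dots,c_d)$. Unless stated otherwise, these are the barycentric coordinates of a fixed simplex $\Delta$ with vertices $v_0,\dots,v_d$.

\begin{definition}
The \emph{moment set} $A_k$ consists of $v_0,\dots,v_d$ and the points
\[p_i=(1:i:i^2:\dots:i^d),\qquad 1\leq i\leq k.\]
\end{definition}

We need the classical positivity of generalized Vandermonde determinants~\cite{Pinkus}:
\begin{equation}\label{eq:vandermonde}
\det\bigl(\tau_i^{\,n_j}\bigr)_{i,j=1}^r>0\qquad\text{if }0<\tau_1<\dots<\tau_r\text{ and }n_1<\dots<n_r.
\end{equation}
In particular, $A_k$ is in general position.

\subparagraph{Forced simplices.}
Let $T$ be a triangulation of $X$, and let $F\in T$ be a $(d-2)$-simplex on the boundary of $\conv X$. The $d$-simplices containing $F$ project along $F$ to planar wedges with disjoint interiors. Hence the link of $F$ is a path, whose vertices appear in the order in which a hyperplane rotating about $F$ meets them. We call this path the \emph{fan} of $F$. The fan is \emph{full} if it contains every point of $X\setminus F$.

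\begin{lemma}\label{lem:halfspace}
Suppose that $\sigma\in T$ has a vertex in the interior of $\conv X$. If $f$ is a nonconstant affine function that vanishes on $\sigma$, then there is a point $w\in X$ with $f(w)<0$ and $\sigma\cup\{w\}\in T$.
\end{lemma}

\begin{proof}
The barycenter of $\sigma$ is interior to $\conv X$, so the simplices containing $\sigma$ cover a neighborhood of it. One of them contains a point where $f$ is negative, and hence a vertex where $f$ is negative.
\end{proof}

The next lemma shows that $\{v_1,\dots,v_{d-1}\}$ has a full fan in every triangulation of $A_k$. For use in Section~\ref{sec:steiner}, we allow small perturbations and additional points.

\begin{lemma}\label{lem:forced}
For all $d$ and $k$ there is an $\eta>0$ such that the following holds in any homogeneous coordinates. Suppose that $X$ consists of
\begin{enumerate}
\item points $v_0,\dots,v_{d-1}$, where $x_j(v_j)>0$ and all other coordinates of $v_j$ vanish,
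\item points $p_1,\dots,p_k$ interior to $\conv X$, where $p_i$ has coordinates within $\eta$ of $(1,i,\dots,i^d)$ up to positive scaling, and
\item further points $w$, each satisfying $x_d(w)>3dk^d\max_{j<d}|x_j(w)|$.
\end{enumerate}
Then in every triangulation $T$ of $X$, the fan of $F=\{v_1,\dots,v_{d-1}\}$ begins with $v_0,p_1,\dots,p_k$.
\end{lemma}

\begin{proof}
For $1\leq i\leq k$ and $0<j<d$, let
\[f_{ij}=\Bigl(1-\frac jd\Bigr)x_0+\frac jd\,i^{-d}x_d-\gamma_{ij}x_j,\]
where $\gamma_{ij}$ is chosen so that $f_{ij}(p_i)=0$. Without perturbation we have $\gamma_{ij}=i^{-j}$, and the value of $f_{ij}$ on $(1,\tau,\dots,\tau^d)$ is
\[\Bigl(1-\frac jd\Bigr)+\frac jd\Bigl(\frac\tau i\Bigr)^d-\Bigl(\frac\tau i\Bigr)^j.\]
By the weighted inequality of arithmetic and geometric means, this is positive for all positive $\tau\neq i$. So for small $\eta$ we have $0<\gamma_{ij}\leq2$, and $f_{ij}(p_{i'})>0$ for all $i'\ne i$. The function $f_{ij}$ is then positive at the points in (iii), and nonnegative at all points in (i) other than $v_j$. Thus $v_j$ is the only point of $X$ where $f_{ij}$ is negative.

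Now $f_{ij}$ vanishes on $\{p_i,v_1,\dots,v_{j-1}\}$. If this simplex is in $T$, then so is $\{p_i,v_1,\dots,v_j\}$, by Lemma~\ref{lem:halfspace}. Induction on $j$ gives $F\cup\{p_i\}\in T$ for every $i$.

The points in (i) span a facet of $\conv X$. Hence the fan of $F$ starts at $v_0$ and proceeds in decreasing order of $x_0/x_d$. This ratio is close to $i^{-d}$ at $p_i$, and is less than $k^{-d}/(3d)$ at the points in (iii). The claim follows.
\end{proof}

\subparagraph{Twists.}
Suppose that $X$ consists of the vertices of $\Delta$ and $k$ interior points. Let $F$ be a set of $d-1$ vertices of $\Delta$ that has a full fan $q_0,\dots,q_{k+1}$ in a triangulation $T$ of $X$. Then $q_0$ and $q_{k+1}$ are the other two vertices of $\Delta$.

For $1\leq i<k$ and $a\in F$, the simplex $(F\setminus\{a\})\cup\{q_i,q_{i+1}\}$ is a facet of exactly two $d$-simplices of $T$. One is obtained by adding $a$. The other is obtained by adding some $q_l$. We say that step $i$ of the fan is \emph{$a$-forward} if $l>i+1$, and \emph{$a$-backward} if $l<i$.

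\begin{definition}
For distinct $a,b\in F$, an \emph{$(a,b)$-twist} is a step that is $a$-forward and $b$-backward. A full fan is \emph{mixed} if for some $a,b\in F$ it has both an $(a,b)$-twist and a $(b,a)$-twist.
\end{definition}

Reversing the fan exchanges the two kinds of twists. So being mixed depends only on $F$ and the abstract complex $T$.

\begin{lemma}\label{lem:onehanded}
In every triangulation $T$ of $A_k$, the fan of $F=\{v_1,\dots,v_{d-1}\}$ is full and is not mixed.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:forced}, the fan is $(q_0,\dots,q_{k+1})=(v_0,p_1,\dots,p_k,v_d)$. Let $a=v_\alpha$ and $b=v_\beta$ with $0<\alpha<\beta<d$. It suffices to show that there is no $(a,b)$-twist.

Suppose that step $i$ is one, and let $G=F\setminus\{a,b\}$. Then there are indices $h<i$ and $l>i+1$ such that $T$ contains $G\cup\{a,q_h,q_i,q_{i+1}\}$ and $G\cup\{b,q_i,q_{i+1},q_l\}$. In particular, it contains
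\[\sigma=G\cup\{q_h,q_{i+1}\}\qquad\text{and}\qquad\sigma'=G\cup\{b,q_i,q_l\}.\]

Identify points with their barycentric coordinate vectors. Consider the $4\times4$ matrix with rows $q_h,q_i,q_{i+1},q_l$, restricted to the columns $0,\alpha,\beta,d$. Let $D$ be its determinant, and let $M_r$ be the minor obtained by deleting row $q_r$ and column $\beta$. By \eqref{eq:vandermonde}, $D$ and all four $M_r$ are positive. This remains true if $q_h=v_0$ or $q_l=v_d$, because expanding along such a row leaves a smaller determinant of the same kind.

By Laplace expansion along the third column, the vector
\[M_hq_h-M_iq_i+M_{i+1}q_{i+1}-M_lq_l\]
has entry $D$ in position $\beta$, and entry $0$ in positions $0$, $\alpha$, and $d$. The remaining positions belong to the vertices in $G$. Hence there are nonnegative combinations $g,g'$ of these vertices with
\[M_hq_h+M_{i+1}q_{i+1}+g=M_iq_i+M_lq_l+Db+g'.\]
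After normalization, this vector is a common point of $\conv\sigma$ and $\conv\sigma'$. Its coordinates are all positive, so it does not lie in the convex hull of $\sigma\cap\sigma'=G$. This is impossible in a simplicial complex.
\end{proof}

\section{Incompatible point sets}\label{sec:incompatible}

\subparagraph{Steep pairs.}
Let $Y$ consist of the vertices of $\Delta$ and $k$ interior points. Fix two vertices $u,w$ of $\Delta$, and let $F$ be the set of the other $d-1$. We index barycentric coordinates by vertices, and for $r\in Y\setminus F$ and $a\in F$ we put
\[t(r)=\frac{x_w(r)}{x_u(r)+x_w(r)},\qquad y_a(r)=\frac{x_a(r)}{x_u(r)+x_w(r)}.\]
Note that $y_a(r)\geq0$, and that the fan of $F$, read from $u$ to $w$, is ordered by $t$.

\begin{definition}
Let $p,q\in Y$ be interior points with $t(p)<t(q)$. For $a\in F$, let $\ell_a\colon\R\to\R$ be the affine function with $\ell_a(t(p))=y_a(p)$ and $\ell_a(t(q))=y_a(q)$. The pair $(p,q)$ is \emph{$(a,b)$-steep} if every other $r\in Y\setminus F$ satisfies either
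\[t(r)<t(p)\ \text{ and }\ \ell_a(t(r))<0,\qquad\text{or}\qquad t(r)>t(q)\ \text{ and }\ \ell_b(t(r))<0.\]
We say that $F$ is \emph{obstructed} if, for some distinct $a,b\in F$, there are both an $(a,b)$-steep pair and a $(b,a)$-steep pair.
\end{definition}

Being obstructed does not depend on the order of $u$ and $w$. It is defined by strict inequalities, so it survives small perturbations of the interior points.

\begin{lemma}\label{lem:criterion}
If every set of $d-1$ vertices of $\Delta$ is obstructed for $Y$, then $Y$ is not compatible with $A_k$.
\end{lemma}

\begin{proof}
Isomorphisms of triangulations take boundary vertices to boundary vertices. By Lemma~\ref{lem:onehanded}, it therefore suffices to show that a full fan of an obstructed set $F$ is mixed.

Let $(p,q)$ be $(a,b)$-steep. Then $p$ and $q$ are consecutive in the fan. The hyperplane spanned by $(F\setminus\{a\})\cup\{p,q\}$ is the zero set of
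\[x_a-\ell_a(0)\,x_u-\ell_a(1)\,x_w.\]
This function is positive at $a$. So it is negative at the vertex $r$ that completes the other $d$-simplex on this facet, which means that $0\leq y_a(r)<\ell_a(t(r))$. By steepness, $t(r)>t(q)$, so the step from $p$ to $q$ is $a$-forward. The same argument shows that it is $b$-backward. Hence it is an $(a,b)$-twist. Likewise, a $(b,a)$-steep pair gives a $(b,a)$-twist.
\end{proof}

\subparagraph{An explicit construction.}
We now obtain our main result by placing one point near the midpoint of each edge of $\Delta$.

\begin{theorem}\label{thm:main}
For every $d\geq3$ and $n\geq\binom{d+2}{2}$, there are two sets of $n$ points in general position in $\R^d$, both with convex hull $\Delta$, that are not compatible.
\end{theorem}

\begin{proof}
Let $k=n-d-1$, so that $k\geq\binom{d+1}2$. Identify the vertices of $\Delta$ with $0,\dots,d$. For each unordered pair $\{i,j\}$, let $r_{ij}$ be the point whose homogeneous coordinates are
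\[\lambda_{ij}=10d+i+j\]
in positions $i$ and $j$, and $1$ in all other positions. Take the vertices of $\Delta$, the points $r_{ij}$, and $k-\binom{d+1}2$ copies of the barycenter. We show that every $F$ is obstructed for this configuration. A small generic perturbation of the interior points then gives a set $Y$ in general position to which Lemma~\ref{lem:criterion} applies.

Fix $u$, $w$, and $F$. For $c\in F$ we have
\[t(r_{cu})=\frac1{1+\lambda_{cu}},\qquad t(r_{cw})=1-\frac1{1+\lambda_{cw}}.\]
All other interior points have $t=1/2$, while $t(u)=0$ and $t(w)=1$. The denominators above are integers between $10d$ and $12d$. So each displayed value is at distance at least $(12d)^{-2}$ from the $t$-value of every other point. At each of $r_{cu}$ and $r_{cw}$, we have $y_c\geq1-1/(10d)$, and $y_{c'}\leq1/(10d)$ for all $c'\in F\setminus\{c\}$.

Let $a<b$ be the two smallest elements of $F$, so $b-a\leq3$. In the order given by $t$, the point $r_{bu}$ immediately precedes $r_{au}$, and their $t$-values differ by at most $3(10d)^{-2}$. From the first point to the second, $y_a$ rises by more than $1/2$, starting at a value of at most $1/(10d)$. Hence $\ell_a$ is increasing, and its zero lies within distance
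\[6(10d)^{-3}<(12d)^{-2}\]
of $t(r_{bu})$. So $\ell_a$ is negative at the $t$-values of all earlier points. Symmetrically, $\ell_b$ is negative at the $t$-values of all later points. Thus $(r_{bu},r_{au})$ is $(a,b)$-steep.

Near $t=1$ the order is reversed: $r_{aw}$ immediately precedes $r_{bw}$. The same estimates show that $(r_{aw},r_{bw})$ is $(b,a)$-steep.
\end{proof}

\subparagraph{Random sets.}
Steep pairs also occur without any design.

\begin{theorem}\label{thm:random}
There is an absolute constant $\kappa>0$ such that the following holds for all $d\geq3$. If $Y$ consists of the vertices of $\Delta$ and $k$ independent uniform points of $\Delta$, then $Y$ is compatible with $A_k$ with probability at most $d(d+1)(1-\kappa)^{\lfloor k/3\rfloor}$.
\end{theorem}

\begin{proof}
A uniform point of $\Delta$ can be written as $(E_0:\dots:E_d)$ with independent standard exponential variables $E_j$. Fix $u$, $w$, and distinct $a,b\in F$. The ratio $t=E_w/(E_u+E_w)$ is uniform on $[0,1]$ and independent of $E_u+E_w$. Hence it is independent of $(y_a,y_b)$, whose distribution has a density that does not depend on $d$.

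Sort $Y\setminus F$ by $t$ as $q_0,\dots,q_{k+1}$, and let $g_i=t(q_{i+1})-t(q_i)$. The gaps $g_0,\dots,g_k$ are distributed as independent standard exponential variables divided by their sum. The pairs $(y_a(q_i),y_b(q_i))$ for $1\le i\le k$ are independent, identically distributed, and independent of the gaps.

For $1\leq i<k$, the pair $(q_i,q_{i+1})$ is $(a,b)$-steep exactly when
\[\frac{g_{i-1}}{g_i}\bigl(y_a(q_{i+1})-y_a(q_i)\bigr)>y_a(q_i)\quad\text{and}\quad\frac{g_{i+1}}{g_i}\bigl(y_b(q_i)-y_b(q_{i+1})\bigr)>y_b(q_{i+1}).\]
Only ratios of gaps occur here. So this event has a probability $\kappa>0$ that does not depend on $i$, $k$, or $d$, and the events for $i=1,4,7,\dots$ are independent. The probability that there is no $(a,b)$-steep pair is therefore at most $(1-\kappa)^{\lfloor k/3\rfloor}$. The same holds for $(b,a)$. Now apply a union bound over the $\binom{d+1}2$ choices of $F$, and Lemma~\ref{lem:criterion}.
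\end{proof}

\section{Steiner points}\label{sec:steiner}

For sets $X,Y$ of equal size, let $s(X,Y)$ be the least $s$ such that $X$ and $Y$ become compatible after adding $s$ points to each, in the interiors of their convex hulls. We do not require the added points to be in general position.

\subparagraph{Upper and lower bounds.}
The linear upper bound known in the plane~\cite{AAHK} extends directly to all dimensions.

\begin{proposition}\label{prop:upper}
Let $X,Y\subset\R^d$ be in general position, with combinatorially equivalent hulls and $k$ interior points each. Then $s(X,Y)\leq k$.
\end{proposition}

\begin{proof}
Triangulate the two hulls by coning from corresponding vertices. Then insert the $2k$ interior points of $X$ and $Y$ one at a time. Each point lies in the interior of a $d$-simplex of its own triangulation, which we subdivide at that point. We subdivide the corresponding simplex of the other triangulation at a generic Steiner point. This preserves both general position and the isomorphism.
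\end{proof}

\begin{theorem}\label{thm:steiner}
For every $m\geq5$ there are sets $X,Y\subset\R^3$ in general position, with $35m+2$ points each and $\conv X=\conv Y$, such that $s(X,Y)\geq(2m-32)/65$.
\end{theorem}

Adding $j$ interior points to both sets lowers $s(X,Y)$ by at most $j$. So we obtain the following for all sizes.

\begin{corollary}
Over pairs of $n$-point sets in general position in $\R^3$ with combinatorially equivalent hulls, the maximum of $s(X,Y)$ is $\Theta(n)$.
\end{corollary}

In $A_k$, a single Steiner point can invalidate the hypotheses of Lemma~\ref{lem:forced} for the whole curve. To prove Theorem~\ref{thm:steiner}, we therefore use many short moment curves, each close to its own facet of the hull.

\subparagraph{The hull.}
We use Cartesian coordinates $(x,y,z)$ and call the $z$-direction vertical. Take a convex polygon in the plane $z=0$ with vertices $g_1,\dots,g_m$ in cyclic order, and form the prism over it with $-1\le z\le1$. Let $e_j$ be the vertical edge through $g_j$. Attach a shallow pyramid to every facet of the prism. The result is a simplicial polytope $P$ with $3m+2$ vertices.

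The apexes over the rectangular facets are the only vertices of degree four. So $e_1,\dots,e_m$ are the only edges for which both opposite vertices have degree four, and every automorphism of the boundary complex permutes these edges. Let $\Phi_j$ be the facet spanned by $e_j$ and the apex between $e_j$ and $e_{j+1}$, with indices modulo $m$. The facets $\Phi_j$ are vertical and pairwise disjoint.

After an affine change of $x$ and $y$, we may assume that the origin lies in the relative interior of $\Phi_m$, that $\Phi_m$ lies in the plane $y=0$, and that $y\geq0$ on $P$. By scaling $x$, we may also assume that $g_1,\dots,g_{m-1}$ lie in the cone $|x|<y/10$.

\subparagraph{The set $Y$.}
Choose $8m$ distinct \emph{sites} on the $x$-axis, in the relative interior of $\Phi_m$ and not on any line through two of the $g_j$. Take them so close to the origin that $g_j-o$ lies in the cone $|x|<y/10$ for every site $o$ and every $j<m$. Give the sign $\sigma=1$ to half of the sites, and $\sigma=-1$ to the others. Fix $\delta>0$ such that the closed vertical cylinders of radius $\delta$ about the sites are pairwise disjoint and contain no vertex of $P$.

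For a small $\eps>0$, the \emph{needle} at a site $o$ of sign $\sigma$ consists of the four points
\begin{align*}
h&=o+(-2\eps^2,\ \eps^2,\ \sigma\eps),& p&=o+(-\eps^2,\ 2\eps^2,\ -\sigma\eps),\\
q&=o+(\eps^2,\ 2\eps^2,\ \sigma\eps),& l&=o+(2\eps^2,\ \eps^2,\ -\sigma\eps).
\end{align*}
Let $Y$ consist of the vertices of $P$ and the points of all needles, each moved by less than $\eps^3$ to achieve general position. We keep the names of the points, edges, and facets after this perturbation. For small $\eps$, the polytope $\conv Y$ has the same boundary complex as $P$, and the $32m$ needle points lie in its interior. Moreover,
\begin{equation}\label{eq:sign}
\det(p-h,\,q-h,\,l-h)=12\sigma\eps^5+O(\eps^6).
\end{equation}

We fix $\eps$ according to the following lemma, whose proof is in Appendix~\ref{app:needles}.

\begin{lemma}\label{lem:needles}
If $\eps$ is small enough, then the following holds for every finite set $S'$ in the interior of $\conv Y$ and every triangulation $T'$ of $Y\cup S'$.
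\begin{enumerate}
\item If a needle is contained in the fan of $e_j$ for some $j<m$, then its points appear in the order $h,p,q,l$ or its reverse, with no point of another needle between them.
\item At most $2m$ needles meet the fans of two or more of $e_1,\dots,e_{m-1}$.
\item If the four points of a needle are consecutive in the fan of $e_j$ for some $j<m$, and the cylinder about its site contains no point of $S'$, then the needle is a tetrahedron of $T'$.
\end{enumerate}
\end{lemma}

\subparagraph{The set $X$.}
Let $U_j$ be the set of points of $\conv Y$ at distance less than $\rho$ from the plane of $\Phi_j$. Choose $\rho>0$ so small that the $U_j$ are pairwise disjoint, and that $U_j$ contains no hull vertices other than those of $\Phi_j$.

For each $j$ we define homogeneous coordinates. Name the vertices of $\Phi_j$ as $v_0,v_1,v_2$, with $e_j=\{v_1,v_2\}$. Let $x_0,x_1,x_2$ be the barycentric coordinates of the orthogonal projection to the plane of $\Phi_j$. Let $x_3$ be the signed distance to that plane, positive inside the hull, divided by a parameter $\mu>0$. The $j$th \emph{chain} is the sequence of points $(1:i:i^2:i^3)$ for $1\leq i\leq32$. For small $\mu$, the chain lies in $U_j$ and in the interior of the hull, and every point of $\conv Y\setminus U_j$ satisfies condition (iii) of Lemma~\ref{lem:forced} with $k=32$.

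By \eqref{eq:vandermonde}, all increasing quadruples in one chain have the same orientation. Exchanging the names $v_1$ and $v_2$ if necessary, we make this orientation positive for every chain. Let $X$ consist of the vertices of $\conv Y$ and the $m$ chains. We perturb the chains into general position, by an amount small enough to preserve these properties and the hypotheses of Lemma~\ref{lem:forced}.

\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
Let $S$ and $S'$ be sets of $s$ Steiner points. Let $\varphi\colon T\to T'$ be an isomorphism from a triangulation of $X\cup S$ to one of $Y\cup S'$. It permutes $e_1,\dots,e_m$ and takes interior vertices to interior vertices.

Call the $j$th chain \emph{intact} if $U_j$ contains no point of $S$, the image of the chain contains no point of $S'$, and $\varphi(e_j)\neq e_m$. At most $2s+1$ chains are not intact. By Lemma~\ref{lem:forced}, an intact chain is a subpath of the fan of $e_j$. Its image is thus a subpath of the fan of $\varphi(e_j)$ that consists of needle points. Since there are $32m$ needle points, at most $32(2s+1)$ of them lie outside the images of the intact chains.

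Call a needle \emph{good} if all its points lie in images of intact chains, it meets only one of the fans of $e_1,\dots,e_{m-1}$, and its cylinder contains no point of $S'$. By Lemma~\ref{lem:needles}(ii), the number of needles that are not good is at most
\[32(2s+1)+2m+s.\]
A good needle lies in the image of a single intact chain. By Lemma~\ref{lem:needles}(i), the sequence $(h,p,q,l)$ is the image of four consecutive points of this chain, in increasing or decreasing order. Reversing four points is an even permutation, so its preimage is positively oriented in both cases. By Lemma~\ref{lem:needles}(iii), the needle is a tetrahedron of $T'$.

In both triangulations, adjacent tetrahedra lie on opposite sides of their common triangle, and the dual graph is connected. Hence $\varphi$ either preserves the orientations of all tetrahedra or reverses them all. By \eqref{eq:sign}, all good needles have the same sign. So at least $4m$ needles are not good, and $4m\leq65s+32+2m$.
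\end{proof}

\section{Conclusion}\label{sec:conclusion}

In every dimension $d\geq3$, two point sets can have the same size and the same hull, and yet have no triangulation in common. We have shown that
\begin{enumerate}
\item this happens in a simplex, starting from $\binom{d+2}2$ points,
\item it is the typical outcome when one set is the moment set and the other is random, and
\item in $\R^3$, with larger hulls, repairing it can take linearly many interior Steiner points.
\end{enumerate}

Besides the planar conjecture, several questions remain. We have not determined whether ten is the least size of a counterexample in $\R^3$. Our lower bound on Steiner points is three-dimensional and uses a hull with many facets, and it would be interesting to prove one for simplices in every dimension. We also do not know whether two independent random sets are likely to be compatible, or how hard it is to decide compatibility.

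\appendix

\section{Proof of Lemma~\ref{lem:needles}}\label{app:needles}

All estimates are for $\eps\to0$. The implied constants depend on $P$, the sites, and $\delta$, but not on $S'$ or $T'$.

\subparagraph{Order in a fan.}
The fan of $e_j$ is ordered by angle about $e_j$. For $j<m$, the point $g_j$ is not on the $x$-axis, so distinct sites have distinct angles. For small $\eps$, distinct needles therefore occupy disjoint intervals of angles.

Now fix a site $o$. The vector $g_j-o$ is a positive multiple of $(\theta,1,0)$, where $|\theta|<1/10$. On the needle at $o$, the angle about $e_j$ is a fixed nonconstant affine function of $x-\theta y$, up to an error $O(\eps^3)$. Relative to $o$, the values of $x-\theta y$ at $h,p,q,l$ are, up to the same error, $\eps^2$ times
\[-2-\theta\ <\ -1-2\theta\ <\ 1-2\theta\ <\ 2-\theta.\]
This proves (i).

\subparagraph{Needles in several fans.}
In the plane $z=0$, draw the segment $og_j$ whenever $j<m$ and the needle at $o$ meets the fan of $e_j$. In that case $T'$ has a triangle consisting of $e_j$ and a point of the needle. This triangle is within $O(\eps)$ of the vertical triangle spanned by $o$ and the unperturbed edge $e_j$, whose relative interior contains the open segment $og_j$.

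If two drawn segments crossed at a point interior to both, then the corresponding vertical triangles would cross transversally in their relative interiors. For small $\eps$, so would the two triangles of $T'$, which is impossible. By the choice of the sites, no segment contains a site or a point $g_j$ in its interior. So the drawing is a plane graph.

Suppose that $r$ sites have degree at least two. Delete the other sites, and join these $r$ sites to one new vertex in the half-plane $y<0$. We obtain a simple planar bipartite graph with $r+m$ vertices and at least $3r$ edges. By Euler's formula, $3r\leq2(r+m)$. This proves (ii).

\subparagraph{Forcing a needle.}
Under the hypotheses of (iii), part (i) shows that $T'$ contains the tetrahedra $e_j\cup\{h,p\}$, $e_j\cup\{p,q\}$, and $e_j\cup\{q,l\}$. Let $H$, $C$, $L$, and $G$ be the points where the edges $hp$, $pq$, $ql$, and $e_j$ meet the plane $z=0$. In that plane,
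\[H-C=\tfrac12\eps^2(-3,-1)+O(\eps^3),\qquad L-C=\tfrac12\eps^2(3,-1)+O(\eps^3).\]
Each of the open segments $HG$ and $LG$ joins interior points of opposite edges of a tetrahedron of $T'$, and so lies in the interior of that tetrahedron. Thus no triangle of $T'$ meets either segment. Their lengths are bounded away from zero, and their directions tend to that of $(\theta,1)$.

Let $\pi$ be the projection along $pq$ onto the plane $z=0$, followed by the translation that takes $C$ to the origin. The edge $pq$ has direction $(\sigma\eps+O(\eps^2),\,O(\eps^2),\,1)$. Hence
\begin{equation}\label{eq:hl}
\pi(h)=\eps^2(-3,-1)+O(\eps^3),\qquad\pi(l)=\eps^2(3,-1)+O(\eps^3).
\end{equation}

We claim that if $\{p,q,w\}$ is a triangle of $T'$ with $w\notin\{h,l\}$, then $\pi(w)=(\alpha,\beta)$ satisfies
\begin{equation}\label{eq:front}
\beta>|\alpha|.
\end{equation}
Indeed, $w$ lies in $\conv Y$ and outside the cylinder about the site. So $\|\pi(w)\|\geq\delta/2$ and $\beta\geq-O(\eps^2)$. The points $p$ and $q$ lie on opposite sides of the plane $z=0$, at distance at least $\eps/2$ from it, and $|z(w)|$ is bounded. Therefore the triangle $pqw$ contains a segment in that plane that starts at $C$, has direction $\pi(w)$, and has length $\Omega(\eps)$.

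Rescale the plane by $\eps^{-2}$, with $C$ as the origin. The segment now has length $\Omega(1/\eps)$, while $HG$ and $LG$ converge to the rays with direction $(\theta,1)$ from $(-\frac32,-\frac12)$ and $(\frac32,-\frac12)$. If \eqref{eq:front} fails, then the segment makes an angle between $45^\circ$ and $90^\circ+o(1)$ with the positive $y$-axis. Since $|\theta|<1/10$, it then crosses $HG$ or $LG$, at bounded distance from the origin and at a point with $y>-\frac14$. This contradiction proves the claim.

Finally, $pq$ is an interior edge, so the tetrahedra containing it cover a neighborhood of $C$. One of them, say $\{p,q,w_1,w_2\}$, contains $C+(0,-\tau,0)$ for some $\tau>0$. Then $(0,-1)$ is a nonnegative combination of $\pi(w_1)$ and $\pi(w_2)$. The linear function $\beta-\alpha$ is negative at $(0,-1)$. By \eqref{eq:hl} and \eqref{eq:front}, it is positive at $\pi(w)$ for every vertex $w\neq l$ of the link of $pq$. Hence $l\in\{w_1,w_2\}$. Using $\beta+\alpha$ instead gives $h\in\{w_1,w_2\}$. So $\{h,p,q,l\}\in T'$, which proves (iii).\qed

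\begin{thebibliography}{10}

\bibitem{Afshani}
Peyman Afshani, Boris Aronov, Kevin Buchin, Maike Buchin, Otfried Cheong, Katharina Klost, Carolin Rehs, and G\"unter Rote.
\newblock Compatible triangulations of simple polygons, 2026.
\newblock arXiv:2603.01282.

\bibitem{AAHK}
Oswin Aichholzer, Franz Aurenhammer, Ferran Hurtado, and Hannes Krasser.
\newblock Towards compatible triangulations.
\newblock {\em Theoretical Computer Science}, 296(1):3--13, 2003.

\bibitem{AHN}
Oswin Aichholzer, Ferran Hurtado, and Marc Noy.
\newblock A lower bound on the number of triangulations of planar point sets.
\newblock {\em Computational Geometry}, 29(2):135--145, 2004.

\bibitem{ASS}
Boris Aronov, Raimund Seidel, and Diane Souvaine.
\newblock On compatible triangulations of simple polygons.
\newblock {\em Computational Geometry}, 3(1):27--35, 1993.

\bibitem{BBDR}
Alexander Below, Ulrich Brehm, Jes\'us~A. De~Loera, and J\"urgen Richter-Gebert.
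\newblock Minimal simplicial dissections and triangulations of convex 3-polytopes.
\newblock {\em Discrete \& Computational Geometry}, 24(1):35--48, 2000.

\bibitem{DDS}
Jeff Danciger, Satyan~L. Devadoss, and Don Sheehy.
\newblock Compatible triangulations and point partitions by series-triangular graphs.
\newblock {\em Computational Geometry}, 34(3):195--202, 2006.

\bibitem{TOPP}
Erik~D. Demaine, Joseph S.~B. Mitchell, and Joseph O'Rourke, editors.
\newblock The Open Problems Project, Problem 38: Compatible triangulations.

\bibitem{ER}
Paul~H. Edelman and Victor Reiner.
\newblock The higher Stasheff--Tamari posets.
\newblock {\em Mathematika}, 43(1):127--154, 1996.

\bibitem{Pinkus}
Allan Pinkus.
\newblock {\em Totally Positive Matrices}.
\newblock Cambridge University Press, 2010.

\bibitem{Saalfeld}
Alan Saalfeld.
\newblock Joint triangulations and triangulation maps.
\newblock In {\em Proceedings of the Third Annual Symposium on Computational Geometry}, pages 195--204, 1987.

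\end{thebibliography}

\end{document}
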